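\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\newtheorem{lemma}[trm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\title{The blow-up limits of the higher order Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study solutions of $(-\Delta)^mu_k=Q_ke^{2mu_k}$ with bounded volume on a domain of $\R^{2m}$, $m\ge2$, where the functions $Q_k$ converge and may change sign. A non-compact sequence determines a non-positive polyharmonic function $\vp$ and a limit volume measure $\mu$. We extend to curvatures of any sign the restrictions on $(\vp,\mu)$ found by Hyder in the positive case, and we prove the converse: every pair satisfying them is a limit of solutions. The converse holds locally in every dimension, and on every relatively compact subdomain if $m=2$ or if $\vp$ is non-positive and polyharmonic on the whole space. In particular we classify the interior blow-up limits of metrics of constant $Q$-curvature on domains of $\R^4$.
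\end{abstract}

\section{Introduction and statement of the main results}

Let $n=2m\ge4$. A conformal metric $e^{2u}|dx|^2$ on a domain $\Omega\subset\R^n$ has volume element $e^{nu}dx$ and $Q$-curvature $e^{-nu}(-\Delta)^mu$. The round sphere corresponds to $\eta_0(y):=\log\frac2{1+|y|^2}$, for which
$$(-\Delta)^m\eta_0=g_0:=(n-1)!\,e^{n\eta_0},\qquad \int_{\R^n}g_0\,dy=\Lambda_1:=(n-1)!\,|S^n|.$$
We consider sequences of solutions to
\begin{equation}\label{eq}
(-\Delta)^mu_k=Q_ke^{nu_k}\quad\text{in }\Omega,\qquad\int_\Omega e^{nu_k}dx\le C,
\end{equation}
where the $Q_k$ are continuous and converge locally uniformly to a bounded function $Q_0$. No boundary condition is imposed. Which limits can such a sequence have?

In dimension $2$ the volume concentrates at finitely many points, with quantized curvature, by the theorems of Br\'ezis--Merle \cite{BM} and Li--Shafrir \cite{LS}. X.~Chen \cite{Ch} showed that several bubbles can collapse to one point. In higher dimension the relevant objects are
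$$\K(\Omega):=\{\vp\in C^\infty(\Omega):\Delta^m\vp=0,\ \vp\le0,\ \vp\not\equiv0\},\qquad S_\vp:=\{\vp=0\}.$$
Let $S_1$ be the finite set of points at which $|Q_k|e^{nu_k}$ concentrates a mass of at least $\Lambda_1/2$. Adimurthi, Robert and Struwe \cite{ARS} for $m=2$, and Martinazzi \cite[Thm.~1]{Mar2} in general, proved the following alternative. Along a subsequence, either $u_k$ converges away from $S_1$, or $u_k/\beta_k\to\vp$ away from $S_1\cup S_\vp$, for some $\beta_k\to\infty$ and $\vp\in\K(\Omega\setminus S_1)$. Quantization was obtained by Robert \cite{Rob2} and Martinazzi \cite{Mar3} under integral bounds on $\Delta u_k$, which force $S_\vp=\emptyset$.

The most precise result we know of is due to Hyder \cite{Hyd}. Given $\vp\in\K(\Omega)$ and a finite measure $\mu\ge0$, let us say that $(u_k)$ \emph{has limit $(\vp,\mu)$ in $\Omega$} if there are $\beta_k\to\infty$ such that
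$$\frac{u_k}{\beta_k}\to\vp\ \text{ in }L^1_{\loc}(\Omega),\qquad e^{nu_k}dx\rightharpoonup\mu\ \text{ as measures in }\Omega.$$
Consider the following conditions.
\begin{itemize}
\item[(A)] On $\Omega\setminus S_\vp$ we have $\mu=\sum_{p\in\Sigma}\frac{N_p\Lambda_1}{Q_0(p)}\delta_p$, where $\Sigma\subset\{\vp<0,\ Q_0>0\}$ is finite (possibly empty) and the $N_p$ are positive integers.
\item[(B)] $\nabla\vp=0$ on $\Sigma$.
\item[(C)] $Q_0(x)\mu(\{x\})\le\Lambda_1$ at every $x\in\Omega$ where $\nabla^2\vp(x)$ is negative definite.
\end{itemize}
For $Q_0>0$, Hyder proved that $\vp$ is smooth across $S_1$ and that (A) holds. He also proved (B) and (C) when $(Q_k)$ is bounded in $C^1_{\loc}$. Our first theorem removes the sign assumption.

\begin{trm}\label{nec}
Let $(u_k)$ satisfy \eqref{eq}. Then a subsequence has one of the following two properties, for all $0\le\alpha<1$.
\begin{itemize}
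\item[(i)] It converges in $C^{n-1,\alpha}_{\loc}(\Omega)$.
\item[(ii)] It has a limit $(\vp,\mu)$ in $\Omega$ which satisfies (A), and $u_k/\beta_k\to\vp$ in $C^{n-1,\alpha}_{\loc}(\Omega\setminus(S_\vp\cup\Sigma))$. If $(Q_k)$ is bounded in $C^{0,1}_{\loc}(\Omega)$, then (B) and (C) hold too.
\end{itemize}
\end{trm}

Thus $S_1$ is always empty in the first alternative of \cite{Mar2} for \eqref{eq}, and concentration at points with $Q_0\le0$ can only occur on $S_\vp$.

Much less is known about which limits occur. Hyder, Iula and Martinazzi \cite{HIM} realized every $\vp\in\K(\Omega)$, with total curvature less than $\Lambda_1/2$, hence with $S_1=\emptyset$, and without prescribing $\mu$. They reached larger masses in the radial case. Hyder and Martinazzi \cite{HM2} constructed, for $m\ge3$, radial solutions blowing up at the origin and on a sphere. Examples in \cite{Hyd} show that the inequality in (C) can fail where $\nabla^2\vp=0$. Our main result says that (A), (B) and (C) are the only restrictions.

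\begin{trm}\label{suf}
Let $Q_0\in C^0(\Omega)$, $\vp\in\K(\Omega)$, and let $\mu\ge0$ be a finite measure satisfying (A). Let $D\subset\subset\Omega$ be a domain, and assume one of the following.
\begin{itemize}
\item[(a)] No component of $\Omega\setminus S_\vp$ is contained in $\overline D$. This is true for every $D$ if $m=2$, and for all small balls around any given point if $m\ge3$.
\item[(b)] $\vp$ extends to an element of $\K(\R^n)$.
\item[(c)] $\mu(S_\vp)=0$.
\end{itemize}
Then:
\begin{itemize}
\item[(i)] There are $Q_k\to Q_0$ in $C^0(\overline D)$ and solutions $u_k$ of \eqref{eq} in $D$ with limit $(\vp,\mu)$ in $D$. If $Q_0$ is locally Lipschitz, we can have $Q_k\to Q_0$ in $C^{0,\alpha}(\overline D)$ for every $\alpha<1$.
\item[(ii)] If (B) and (C) hold, then such solutions exist for \emph{every} prescribed sequence of Lipschitz functions $Q_k\to Q_0$ in $C^0(\overline D)$.
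\end{itemize}
\end{trm}

By (i), the Lipschitz bound in Theorem \ref{nec} cannot be replaced by a H\"older bound. The two theorems together give at once:

\begin{cor}\label{four}
Let $\Omega\subset\R^4$, $\vp\in\K(\Omega)$, and let $\mu\ge0$ be a finite measure on $\Omega$. Then $(\vp,\mu)$ is, in every domain $D\subset\subset\Omega$, the limit of solutions of $\Delta^2u_k=6e^{4u_k}$ with bounded volume if and only if
\begin{enumerate}
\item outside $S_\vp$, the measure $6\mu$ is a finite sum of Dirac masses at critical points of $\vp$, with weights in $16\pi^2\mathbb N$, and
\item $6\mu(\{x\})\le16\pi^2$ wherever $\nabla^2\vp(x)$ is negative definite.
\end{enumerate}
\end{cor}

For instance, take $\vp=2x_1^3-3x_1^2$ on $\{x_1<3/2\}$. Any finite measure on $\{x_1=0\}$ can coexist with any numbers of bubbles at finitely many prescribed points of $\{x_1=1\}$. This answers in dimension $4$ the question of \cite[Open problem 2]{HIM} whether $S_1$ and $S_\vp$ can both be non-empty. Taking $\vp=x_1^4-x_4^4-x_1^2-x_2^2-x_3^2$ on $B_1$, we see that an isolated blow-up point can carry any positive total curvature. For entire solutions \cite{Lin} and for radial sequences \cite{Rob1} in dimension $4$, the curvature is at most $16\pi^2$.

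The bound of \cite{Lin} also shows that $D$ cannot be replaced by $\Omega$ in general. We do not know whether the assumption ``(a), (b) or (c)'' can be dropped for $m\ge3$. The case left open is that in which $\vp$ does not extend as in (b), and $S_\vp$ both encloses a region and carries mass.

\medskip

Theorem \ref{nec} is proved in Section \ref{sec2}. There we follow the scheme of \cite{Hyd}, with ideas from \cite{DR}, \cite{RS}, \cite{Mar2} and \cite{Xu}, but we estimate the necks directly instead of appealing to \cite{Rob2,Mar3}. In Section \ref{sec3} we glue clusters of spherical bubbles to non-spherical solutions of the type found in \cite{CC,WY,HM1}. The idea of placing bubbles at a non-degenerate critical point of a reduced energy goes back to \cite{BP}; see \cite{BDOP} for dimension $4$. In Section \ref{sec4} we show that the resulting limits are dense, which proves Theorem \ref{suf}.

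Throughout, ``polyharmonic'' means $\Delta^mh=0$, and $C,c$ are positive constants whose values may vary.

\section{The blow-up analysis}\label{sec2}

Set $\gamma:=\Lambda_1/2$ and
$$Gf(x):=\frac1\gamma\int_{\R^n}\log\frac1{|x-y|}f(y)dy,\qquad G_0f(x):=\frac1\gamma\int_{\R^n}\log\frac{1+|y|}{|x-y|}f(y)dy.$$
Both functions solve $(-\Delta)^mv=f$, and both have Laplacian $-\frac{n-2}\gamma|\cdot|^{-2}*f$. Hence for either of them
\begin{equation}\label{lap}
\int_{B_r(x)}|\Delta v|\,dy\le C\|f\|_{L^1}r^{n-2}.
\end{equation}
Since $\big|\log\frac{1+|y|}{|x-y|}\big|\le\log(2+|x|)+\log^+\frac1{|x-y|}$, we have
\begin{equation}\label{G0}
|G_0f(x)|\le C(\|f\|_{L^1}+\|f\|_{L^\infty})\log(2+|x|).
\end{equation}
Finally, suppose that $x$ and the support of $f$ lie in a fixed bounded set, $\|f\|_{L^1}\le C$ and $r\le\frac12$. Splitting the integral at $|x-y|=r$ gives
\begin{equation}\label{log}
|f|\le Cr^{-n}\text{ on }B_r(x)\quad\Longrightarrow\quad|Gf(x)|\le C\log\frac1r.
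\end{equation}

\begin{lemma}\label{bubble}
Let $R_k\to\infty$ and let $W_k$ solve $(-\Delta)^mW_k=K_ke^{nW_k}$ in $B_{R_k}$, where $K_k\to K\in\R$ locally uniformly. Assume that $W_k(0)=0$, $W_k\le\log2$, $\int e^{nW_k}\le C$ and
$$\limsup_{k\to\infty}\int_{B_R}|\Delta W_k|\,dy\le CR^{n-2}\quad\text{for all }R>0.$$
Then $K>0$, and a subsequence converges in $C^{n-1}_{\loc}(\R^n)$ to a function $W$ with $K\int e^{nW}=\Lambda_1$.
\end{lemma}

\begin{proof}
The functions $\Delta W_k$ are bounded in $L^1_{\loc}$, and $\Delta^{m-1}(\Delta W_k)$ is bounded in $L^\infty_{\loc}$. So $\Delta W_k$ is bounded in $L^\infty_{\loc}$, and by Harnack's inequality so is $W_k$. Hence a subsequence converges to an entire solution $W\le\log2$ with $e^{nW}\in L^1$.

The function $h:=W-G_0(Ke^{nW})$ is polyharmonic, and $\int_{B_R}|\Delta h|\le CR^{n-2}$ by \eqref{lap}. Interior estimates give $|\Delta h|\le CR^{-2}$ on $B_{R/2}$, so $h$ is harmonic. By \eqref{G0}, $h\le C\log(2+|y|)$, so $h$ is constant.

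If $K\le0$, it follows that $W$ is subharmonic. Then $\int_{B_R}e^{nW}\ge|B_R|$ for every $R$, which is impossible. Hence $K>0$. Since $W=O(\log|y|)$ at infinity, Theorem \ref{class} applies to $W+\frac1n\log\frac K{(n-1)!}$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{nec}.}

\step1 Fix a ball $B_0\subset\subset\Omega$ and set $\beta_k:=1+\|u_k\|_{L^1(B_0)}$. We may assume that $e^{nu_k}dx\rightharpoonup\mu$, and that $\beta_k$ is either bounded or tends to $\infty$. For a domain $\Omega'$ with $B_0\subset\subset\Omega'\subset\subset\Omega$ write
$$f_k:=Q_ke^{nu_k}1_{\Omega'},\qquad v_k:=Gf_k,\qquad h_k:=u_k-v_k.$$
Both $v_k$ and $u_k^+$ are bounded in $L^1(\Omega')$, hence so is $h_k^+$. By Lemma \ref{poly}, $h_k/\beta_k$ is bounded in $C^\ell_{\loc}(\Omega')$ for every $\ell$.

If $\beta_k\to\infty$, a subsequence of $h_k/\beta_k$ converges in $C^\infty_{\loc}(\Omega')$ to a polyharmonic $\vp\le0$ with $\|\vp\|_{L^1(B_0)}=1$. This is also the $L^1_{\loc}$ limit of $u_k/\beta_k$. Exhausting $\Omega$, we obtain $\vp\in\K(\Omega)$.

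Let $B\subset\subset\Omega'$ be a ball. If $\beta_k\to\infty$, assume that $\overline B\cap S_\vp=\emptyset$. In both cases
\begin{equation}\label{hk}
h_k\le C-c\beta_k,\qquad|\nabla h_k|+|\Delta h_k|\le C\beta_k\qquad\text{on }B.
\end{equation}

\step2 We claim that, up to a subsequence, there are $N\ge0$ sequences $x_{i,k}\to x_i\in\overline B$ such that, with $r_{i,k}:=e^{-u_k(x_{i,k})}$,
\begin{gather}
Q_0(x_i)>0,\qquad\beta_kr_{i,k}\to0,\qquad\frac{|x_{i,k}-x_{j,k}|}{r_{i,k}}\to\infty\quad(i\ne j),\label{s1}\\
u_k(x_{i,k}+r_{i,k}\,\cdot)+\log r_{i,k}\to W_i\ \text{ in }C^0_{\loc}(\R^n),\qquad Q_0(x_i)\int e^{nW_i}=\Lambda_1,\label{s2}\\
d_ke^{u_k}\le C\ \text{ on }B,\qquad d_k(x):=\dist\big(x,\partial B\cup\{x_{1,k},\dots,x_{N,k}\}\big).\label{s3}
\end{gather}
Suppose that $N$ sequences satisfy \eqref{s1} and \eqref{s2}, but $\max_Bd_ke^{u_k}\to\infty$. Let $y_k$ be a maximum point and $r_k:=e^{-u_k(y_k)}$. Then $d_k(y_k)/r_k\to\infty$, and $u_k\le u_k(y_k)+\log2$ on the ball of radius $d_k(y_k)/2$ around $y_k$. By \eqref{log} and \eqref{hk},
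$$0\le u_k(y_k)\le C\log\frac1{r_k}+C-c\beta_k,$$
so $\beta_kr_k\to0$. For $W_k:=u_k(y_k+r_k\,\cdot)+\log r_k$, \eqref{lap} and \eqref{hk} give
$$\int_{B_R}|\Delta W_k|\le CR^{n-2}+C\beta_kr_k^2R^n.$$
Thus Lemma \ref{bubble} applies. Also $|y_k-x_{i,k}|/r_{i,k}\to\infty$, since otherwise \eqref{s2} would bound $d_k(y_k)e^{u_k(y_k)}$ along a subsequence. So we can add $x_{N+1,k}:=y_k$ to the list. Each sequence carries a volume of at least $\Lambda_1/\sup Q_0$, so the process stops, and the claim follows.

By \eqref{s3}, $v_k$ is bounded in $C^{n-1,\alpha}_{\loc}(B\setminus\{x_1,\dots,x_N\})$.

\step3 Suppose that $p\in B$ is one of the points $x_i$. Choose $\rho\in(0,1)$ such that $B_{4\rho}(p)\subset B$ contains no other limit point and $Q_k>0$ there for large $k$. Write
$$u_k=w_k+\tilde h_k,\qquad w_k:=G(f_k1_{B_{4\rho}(p)}).$$
Then $|\nabla\tilde h_k|\le C\beta_k$ on $B_{3\rho}(p)$. By \eqref{s2} we can fix $R$ such that each ball $B_{Rr_{i,k}}(x_{i,k})$ carries $f_k$-mass at least $\frac95\gamma$ for large $k$.

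Let $x\in B_\rho(p)$ and $r:=d_k(x)$. For large $k$ we have $r=|x-x_{i,k}|$ for some $i$ with $x_i=p$. We claim that
\begin{equation}\label{neck}
e^{u_k(x)}\le C\,r_{i,k}^{1/2}\,r^{-3/2}\qquad\text{if }\ 10Rr_{i,k}\le r\le\rho/\beta_k.
\end{equation}
Denote by a bar the mean over the sphere $\partial B_s(x_{i,k})$, as a function of $s$. The mean of $\log|\cdot-y|$ is non-decreasing in $s$, because this function is subharmonic. Its derivative is at least $\frac{10}{11s}$ when $|y-x_{i,k}|\le s/10$. Since $f_k\ge0$ on $B_{4\rho}(p)$ and $\frac{10}{11}\cdot\frac95>\frac32$, we get
$$\overline w_k(r)\le\overline w_k(10Rr_{i,k})-\frac32\log\frac r{10Rr_{i,k}}.$$
By \eqref{s3}, $f_k\le Cr^{-n}$ on $B_{r/2}(x)$. Therefore
$$w_k(x)-\overline w_k(r)\le\frac1\gamma\int_{B_{4\rho}(p)}\log\Big(1+\frac{2r}{|x-y|}\Big)f_k(y)dy\le C.$$
The oscillation of $\tilde h_k$ on $\overline B_r(x_{i,k})$ is at most $C\beta_kr\le C$, and $\overline u_k(10Rr_{i,k})\le C-\log r_{i,k}$ by \eqref{s2}. This proves \eqref{neck}.

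\step4 If $\beta_k$ is bounded, \eqref{neck} gives $u_k(x)\to-\infty$ for $x\ne p$ near $p$. This is impossible, because $v_k(x)$ and $h_k(x)$ are bounded. Hence no $x_i$ lies in $B$, and $u_k$ is bounded in $C^{n-1,\alpha}_{\loc}(B)$. A diagonal argument gives (i).

Now let $\beta_k\to\infty$. At points of $B$ with $d_k\ge\rho/\beta_k$, \eqref{log}, \eqref{hk} and \eqref{s3} give
$$u_k\le C\log\beta_k+C-c\beta_k\to-\infty.$$
With \eqref{neck}, this shows that for $T\ge10R$ the volume of $B_\rho(p)\setminus\bigcup_iB_{Tr_{i,k}}(x_{i,k})$ is at most $CT^{-n/2}+o(1)$. By \eqref{s1} and \eqref{s2},
$$Q_0(p)\mu(\{p\})=\Lambda_1\,\#\{i:x_i=p\}.$$
Away from the $x_i$ we have $u_k/\beta_k\to\vp<0$ in $C^{n-1,\alpha}_{\loc}$. Since $\mu$ is finite and $Q_0$ is bounded, this proves (A) and the convergence in (ii).

\step5 Let $(Q_k)$ be bounded in $C^{0,1}_{\loc}$, and let $X\in C^\infty_c(\Omega',\R^n)$. Integrate $f_kX\cdot\nabla u_k=\frac1nQ_kX\cdot\nabla e^{nu_k}$ by parts, and symmetrize the double integral $\int f_kX\cdot\nabla v_k$. This gives
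\begin{equation}\label{poh}
\begin{split}
\int f_k\,X\cdot\nabla h_k={}&\frac1{\Lambda_1}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}f_k(x)f_k(y)\,dxdy\\
&-\frac1n\int\big(f_k\operatorname{div}X+e^{nu_k}X\cdot\nabla Q_k\big).
\end{split}
\end{equation}
The right-hand side is bounded. Dividing by $\beta_k$ we get $\int Q_0X\cdot\nabla\vp\,d\mu=0$, and (B) follows.

Let $\nabla^2\vp(p)$ be negative definite and $M:=Q_0(p)\mu(\{p\})>0$. Then $p\in S_\vp\cup\Sigma$, so $\nabla\vp(p)=0$. Choose $\rho$ such that $\nabla^2\vp<0$ and $Q_0>0$ on $\overline B_{3\rho}(p)\subset\Omega'$, and $\mu(\overline B_{3\rho}(p)\setminus\{p\})=0$. For large $k$, $h_k$ is concave on this ball, with a maximum point $p_k\to p$. Take $X=\chi(x)(x-p_k)$, where $0\le\chi\in C_c^\infty(B_{2\rho}(p))$ and $\chi=1$ on $B_\rho(p)$. The left-hand side of \eqref{poh} is then non-positive.

The kernel in the double integral is bounded. It equals $1$ on $B_\rho(p)\times B_\rho(p)$ and vanishes if $x,y\notin B_{3\rho}(p)$. It is $O(|x-p_k|)$ if $x\in B_\rho(p)$ and $y\notin B_{3\rho}(p)$. So the double integral tends to $M^2$, and \eqref{poh} yields $0\ge M^2/\Lambda_1-M$. This is (C). \hfill$\square$

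\medskip

\noindent\emph{Remark.} In \cite{Mar2} the right-hand side is allowed to be $Q_ke^{na_ku_k}$ with $a_k\to1$. In that generality (A) is false. Given $s>1$, choose $b$ such that $f:=b(1+|y|^2)^{-ns/2}$ has integral $s\gamma$. Set $V:=Gf+\frac1n\log b$ and $g:=\frac1n\log f-V$, so that $g\to0$ at infinity. Let $\chi_k$ be a cut-off function equal to $1$ for $|kx|\le\log k$ and to $0$ for $|kx|\ge2\log k$. Put
$$u_k:=V(k\,\cdot)+\log k,\qquad a_k:=1+\frac{\chi_kg(k\,\cdot)}{u_k},\qquad Q_k:=e^{n(1-\chi_k)g(k\,\cdot)}.$$
Then $a_k,Q_k\to1$ uniformly, $u_k/\log k\to1-s<0$, and $(-\Delta)^mu_k=Q_ke^{na_ku_k}\rightharpoonup s\gamma\delta_0$. So every mass above $\Lambda_1/2$ occurs.

\section{The case of non-degenerate data}\label{sec3}

For a symmetric matrix $A$ and distinct points $\xi_1,\dots,\xi_N\in\R^n$ set
$$\mathcal E_{A,N}(\xi):=\frac12\sum_jA\xi_j\cdot\xi_j-2\sum_{j<j'}\log|\xi_j-\xi_{j'}|.$$
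We call $A$ \emph{$N$-regular} if $\mathcal E_{A,N}$ has a non-degenerate critical point. This is an open condition. It implies that $A$ is invertible, since the Hessian maps $(v,\dots,v)$ to $(Av,\dots,Av)$. Every invertible $A$ is $1$-regular.

Let $D$ be a bounded domain and $Q\in C^0(\overline D)$. A \emph{configuration for $Q$} consists of a function $\vp$ polyharmonic near $\overline D$, distinct points $z_1,\dots,z_L,p_1,\dots,p_I\in D$ (with $L,I\ge0$), numbers $t_l>0$ and integers $N_i\ge1$, such that
\begin{itemize}
\item $\vp<0$ on $\overline D\setminus\{z_1,\dots,z_L\}$, $\vp(z_l)=0$, and $\nabla^2\vp(z_l)$ is negative definite;
\item $Q(z_l)t_l<\Lambda_1$ and $Q(p_i)>0$.
\end{itemize}
Its \emph{measure} is $\sum_lt_l\delta_{z_l}+\sum_i\frac{N_i\Lambda_1}{Q(p_i)}\delta_{p_i}$. It is \emph{balanced} if $\nabla\vp(p_i)=0$ and $\nabla^2\vp(p_i)$ is $N_i$-regular for all $i$. It is \emph{simple} if $N_i=1$ for all $i$.

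\begin{prop}\label{glue}
Let $Q$ be Lipschitz on $\overline D$, and fix a balanced or a simple configuration for $Q$. For all large $\beta$ there is a solution of $(-\Delta)^mu_\beta=Q_\beta e^{nu_\beta}$ in $D$ such that, as $\beta\to\infty$, $u_\beta/\beta\to\vp$ in $L^1(D)$ and $e^{nu_\beta}1_Ddx$ converges weakly on $\overline D$ to the measure of the configuration. In the balanced case $Q_\beta=Q$. In the simple case $Q_\beta\to Q$ in $C^{0,\alpha}(\overline D)$ for every $\alpha<1$.
\end{prop}

We first treat the two limit problems. Let $E\subset C^0(\R^n)$ and $Y\subset L^\infty(\R^n)$ be the Banach spaces with norms
$$\|\omega\|_E:=\sup\frac{|\omega(y)|}{1+|y|},\qquad\|g\|_Y:=\|(1+|y|)^{n+1}g\|_{L^\infty}.$$
For $g\in Y$ the function $Gg$ is $C^1$, with $|\nabla Gg|\le C\|g\|_Y$ and $|Gg|\le C\|g\|_Y\log(2+|y|)$. Moreover
\begin{equation}\label{asym}
Gg(y)=-\frac1\gamma\Big(\int g\Big)\log|y|+o(1)\quad\text{as }|y|\to\infty.
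\end{equation}
By the Ascoli--Arzel\`a theorem, $G$ and
$$\tilde Gg(y):=Gg(y)-Gg(0)-\nabla Gg(0)\cdot y$$
are compact operators from $Y$ to $E$. Bounded entire polyharmonic functions are constant, so \eqref{asym} gives $\eta_0=\log2+\tilde Gg_0$. Since $n\ge4$, we also have $(1+|y|)^2g_0\in Y$.

\begin{lemma}\label{lin}
The operator $\mathcal L\omega:=\omega-\tilde G(ng_0\omega)$ is invertible on $E$.
\end{lemma}

\begin{proof}
By the Fredholm alternative it suffices to prove injectivity. If $\mathcal L\omega=0$, then $\omega(0)=0$, $\nabla\omega(0)=0$ and
\begin{equation}\label{ker}
\omega=G(ng_0\omega)+a+b\cdot y
\end{equation}
for some $a\in\R$, $b\in\R^n$. The functions $\zeta_0:=\frac{1-|y|^2}{1+|y|^2}$ and $\zeta_i:=\frac{2y_i}{1+|y|^2}$ arise by dilating and translating $\eta_0$. Hence they satisfy $(-\Delta)^m\zeta=ng_0\zeta$ and $\int g_0\zeta=0$. By \eqref{asym},
$$G(ng_0\zeta_0)=\zeta_0+1,\qquad G(ng_0\zeta_i)=\zeta_i\quad(1\le i\le n).$$
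Multiply \eqref{ker} by $g_0\zeta_i$, integrate, and use the symmetry of $G$. For $i\ge1$ this gives $b_i=0$, and for $i=0$ it gives $\int g_0\omega=0$. In particular $\omega$ is bounded.

The chordal distance between the stereographic images of $y$ and $z$ is $e^{(\eta_0(y)+\eta_0(z))/2}|y-z|$. So the lift $\hat\omega$ of $\omega$ to $S^n$ has mean zero and satisfies
$$\hat\omega(\sigma)=\frac{n!}\gamma\int_{S^n}\log\frac1{|\sigma-\sigma'|}\,\hat\omega(\sigma')d\sigma'+\text{const}.$$
The kernel $\frac1\gamma\log\frac1{|\sigma-\sigma'|}$ is a Green function of the Paneitz operator $P$ of $S^n$. Hence $P\hat\omega=n!\,\hat\omega$. On spherical harmonics of degree $\ell$, $P$ has eigenvalue $\ell(\ell+1)\cdots(\ell+n-1)$. So $\hat\omega$ has degree $1$, that is, $\omega$ is a combination of $\zeta_0,\dots,\zeta_n$. The conditions at the origin give $\omega=0$.
\end{proof}

For a negative definite matrix $A$ and $V\in E$ define the probability density
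$$\varrho_A(V):=\frac{e^{n(\frac12Ay\cdot y+V)}}{\int e^{n(\frac12Ay\cdot y+V)}dy}.$$
The map $\varrho_A:E\to Y$ is continuous and bounded on bounded sets.

\begin{lemma}\label{spike}
Let $\kappa<\Lambda_1$. For $R$ large, the map $V\mapsto V-\kappa G\varrho_A(V)$ has no zero with $\|V\|_E=R$, and it has Leray--Schauder degree $1$ on $\{\|V\|_E<R\}$.
\end{lemma}

\begin{proof}
It suffices to bound the solutions of $V=s\kappa G\varrho_A(V)$, $0\le s\le1$. The function $W:=\frac1n\log\varrho_A(V)$ solves $(-\Delta)^mW=s\kappa e^{nW}$ and has volume $1$. By \eqref{lap}, $\int_{B_r(y)}|\Delta W|\le C(r^{n-2}+r^n)$. If $\max W\to\infty$ along a sequence of solutions, we rescale at the maximum points and apply Lemma \ref{bubble}. We get $K:=\lim s\kappa>0$ and $\Lambda_1\le K\le\kappa$, a contradiction.

So $\varrho_A(V)\le C$. By \eqref{G0}, $V$ differs by a constant from a function bounded by $C\log(2+|y|)$. Additive constants do not affect $\varrho_A$. Therefore $\varrho_A(V)$ is bounded in $Y$, and $V$ is bounded in $E$.
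\end{proof}

\noindent\emph{Proof of Proposition \ref{glue}.} In Steps 1--4 the configuration is balanced.

\step1 \emph{The unknowns.} Label the bubbles by $j=1,\dots,\sum N_i$, and assign to each a point $p(j)$, so that $p_i$ is used $N_i$ times. Let $\mathcal E(\xi)$ be the sum over $i$ of $\mathcal E_{\nabla^2\vp(p_i),N_i}$, evaluated at the $\xi_j$ with $p(j)=p_i$. Let $\xi^*$ be a non-degenerate critical point of $\mathcal E$. Put $A_l:=\nabla^2\vp(z_l)$ and $\kappa_l:=Q(z_l)t_l$, and fix a closed ball $B^*\supset\overline D$.

The unknown $\Xi=((\omega_j),(V_l),w,(\tau_j),\xi)$ ranges in the set $\mathcal C$ defined by
$$\|\omega_j\|_E\le1,\quad\|V_l\|_E\le R,\quad\|w\|_{C^1(B^*)}\le1,\quad|\tau_j+\vp(p(j))|\le r_0,\quad|\xi-\xi^*|\le r_0.$$
Here $R$ is as in Lemma \ref{spike} for all the pairs $(A_l,\kappa_l)$. We take $r_0$ so small that $\tau_j\ge r_0$, and that $\mathcal E$ is smooth on $\{|\xi-\xi^*|\le r_0\}$ with no critical point other than $\xi^*$. All estimates below are uniform on $\mathcal C$ as $\beta\to\infty$. Set
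$$x_j:=p(j)+\beta^{-1/2}\xi_j,\qquad\lambda_j:=e^{-\beta\tau_j},\qquad\ve_j:=\beta^{1/4}\lambda_j,\qquad\delta:=e^{-\sqrt\beta}.$$
Note that $\delta$ is smaller than every power of $1/\beta$, and $\lambda_j$ is smaller than every power of $\delta$.

Fix $\rho>0$ such that the balls $\overline B_{2\rho}(z_l)\subset D$ are disjoint and contain no $p_i$. Let $B_j:=B_\delta(x_j)$ and $\hat B_l:=B_\rho(z_l)$, and let $D_0$ be the complement of all these balls in $D$. Fix $\chi\in C_c^\infty(\{|x|<2\})$ with $\chi=1$ for $|x|\le1$, and put $\chi_j:=\chi(\frac{\cdot-x_j}\delta)$, $\hat\chi_l:=\chi(\frac{\cdot-z_l}\rho)$. Define
\begin{align*}
U_j(x)&:=(\eta_0+\ve_j\omega_j)\Big(\frac{x-x_j}{\lambda_j}\Big)-\log\lambda_j+c_j,&f_j&:=Qe^{nU_j}1_{B_j},\\
\hat U_l(x)&:=\beta\vp(x)+V_l\big(\sqrt\beta(x-z_l)\big)+\hat c_l,&\hat f_l&:=Qe^{n\hat U_l}1_{\hat B_l},
\end{align*}
where $c_j:=\frac1n\log\frac{(n-1)!}{Q(x_j)}$, and $\hat c_l$ is determined by $\int_{\hat B_l}e^{n\hat U_l}=t_l$. The rescaled densities are
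$$g_j(y):=\lambda_j^nf_j(x_j+\lambda_jy),\qquad\hat g_l(y):=\beta^{-n/2}\hat f_l(z_l+\beta^{-1/2}y).$$
By Lemma \ref{harm} there are functions $\psi_l$, harmonic near $\overline D$, with $\psi_l(z_{l'})=\delta_{ll'}$. Our candidate solution is
\begin{equation}\label{ansatz}
u:=\beta\vp+\sum_jGf_j+\sum_lG\hat f_l+w+\sum_ls_l\psi_l,
\end{equation}
where the numbers $s_l$ are determined by $u(z_l)=\hat U_l(z_l)$.

\step2 \emph{The equations.} Set $H_j:=u-Gf_j$, $\hat H_l:=u-\beta\vp-G\hat f_l$, and
\begin{align*}
R_j(x)&:=H_j(x)-H_j(x_j)-\nabla H_j(x_j)\cdot(x-x_j),\\
a_j&:=Gg_j(0)+\Big(\frac1\gamma\int g_j-1\Big)\log\frac1{\lambda_j}+H_j(x_j)-\log2-c_j,\\
b_j&:=\nabla Gg_j(0)+\lambda_j\nabla H_j(x_j).
\end{align*}
Let $\Phi_\beta(\Xi)$ be the collection of the left-hand sides of the system
\begin{align}
\omega_j-\ve_j^{-1}\big[\tilde G(g_j-g_0)+(\chi_jR_j)(x_j+\lambda_j\,\cdot)\big]&=0,\label{e1}\\
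V_l-G\hat g_l-\big(\hat\chi_l(\hat H_l-\hat H_l(z_l))\big)(z_l+\beta^{-1/2}\,\cdot)&=0,\label{e2}\\
w-G(Qe^{nu}1_{D_0})&=0,\label{e3}\\
\beta^{-1}a_j&=0,\label{e4}\\
\beta^{-1/2}\lambda_j^{-1}b_j&=0.\label{e5}
\end{align}
Suppose that $\Phi_\beta(\Xi)=0$. We have
$$Gf_j(x_j+\lambda_jy)=Gg_j(y)+\frac1\gamma\Big(\int g_j\Big)\log\frac1{\lambda_j}$$
and $\eta_0=\log2+\tilde Gg_0$. So \eqref{e1} gives $(u-U_j)(x_j+\lambda_jy)=a_j+b_j\cdot y$ on $B_j$. By \eqref{e4} and \eqref{e5}, $u=U_j$ on $B_j$. Similarly \eqref{e2} shows that $u-\hat U_l$ is constant on $\hat B_l$, and the constant is $0$ by the choice of $s_l$. With \eqref{e3}, formula \eqref{ansatz} becomes
\begin{equation}\label{sol}
u=\beta\vp+\sum_ls_l\psi_l+G(Qe^{nu}1_D).
\end{equation}
Hence $(-\Delta)^mu=Qe^{nu}$ in $D$.

\step3 \emph{Estimates.} We have
$$g_j(y)=\frac{Q(x_j+\lambda_jy)}{Q(x_j)}\,g_0(y)\,e^{n\ve_j\omega_j(y)}\,1_{\{|y|<\delta/\lambda_j\}}.$$
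For $|y|<\delta/\lambda_j$ the quotient is $1+O(\lambda_j|y|)$, and $|\ve_j\omega_j|\le\beta^{1/4}(\lambda_j+\delta)\to0$. The remaining region contributes $O((\lambda_j/\delta)^3+\ve_j(\lambda_j/\delta)^2)$ to the $Y$-norm of $g_0(1+n\ve_j\omega_j)$. Since $\lambda_j=o(\ve_j)$, we obtain
\begin{equation}\label{gj}
\|g_j-g_0-\ve_jng_0\omega_j\|_Y=o(\ve_j).
\end{equation}
In particular $\int g_j\to2\gamma$, $Gg_j(0)=O(1)$ and $\nabla Gg_j(0)=O(\ve_j)$.

The function $\beta\vp(z_l+\beta^{-1/2}y)$ converges locally uniformly to $\frac12A_ly\cdot y$, and it is at most $-c|y|^2$ for $|y|\le\rho\sqrt\beta$. Hence
\begin{equation}\label{gl}
\|\hat g_l-\kappa_l\varrho_{A_l}(V_l)\|_Y\to0,\qquad\hat c_l=\tfrac12\log\beta+O(1).
\end{equation}
By \eqref{log}, $G\hat f_l=O(\log\beta)$ on $D$, and so $s_l=O(\log\beta)$. It follows that $|\nabla\hat H_l|\le C\log\beta$ on $B_{2\rho}(z_l)$. So the last term in \eqref{e2} vanishes at $0$ and has Lipschitz constant $O(\beta^{-1/2}\log\beta)$.

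Outside $B_{\delta/2}(x_j)$ we have $|f_j|\le C\lambda_j^n\delta^{-2n}\le1$. By \eqref{log}, $|Gf_j|\le C\sqrt\beta$ on $D\setminus B_j$. Since $\vp\le-c$ on $D_0$,
\begin{equation}\label{D0}
u\le-c\beta+C\sqrt\beta\quad\text{on }D_0.
\end{equation}
So the last term in \eqref{e3} tends to $0$ in $C^2(B^*)$.

The balls $B_j$ are at mutual distance at least $c\beta^{-1/2}$. Therefore $|\nabla^2(H_j-w)|\le C\beta$ on $B_{2\delta}(x_j)$, and
\begin{align*}
H_j(x_j)&=\beta\vp(p(j))+O(\log\beta),\\
\nabla H_j(x_j)&=\beta\nabla\vp(x_j)-\sum_{j'\ne j}(2+o(1))\frac{x_j-x_{j'}}{|x_j-x_{j'}|^2}+O(\log\beta)\\
&=\sqrt\beta\,\big(\nabla_{\xi_j}\mathcal E(\xi)+o(1)\big).
\end{align*}
Also $|\nabla R_j|\le C\beta\delta+2\le C$ on $B_{2\delta}(x_j)$. So $(\chi_jR_j)(x_j+\lambda_j\,\cdot)$ vanishes at $0$ and has Lipschitz constant $O(\lambda_j)=o(\ve_j)$.

Altogether $\Phi_\beta\to\Phi_\infty$ uniformly on $\mathcal C$, where
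$$\Phi_\infty(\Xi):=\Big((\mathcal L\omega_j),\ (V_l-\kappa_lG\varrho_{A_l}(V_l)),\ w,\ (\tau_j+\vp(p(j))),\ \nabla\mathcal E(\xi)\Big).$$

\step4 \emph{The degree.} Fix $\beta$ large. The densities $f_j,\hat f_l,g_j,\hat g_l$ and $Qe^{nu}1_{D_0}$ are uniformly bounded, have uniformly bounded supports, and depend continuously on $\Xi$ in $L^2$. The kernel of $G$ and its gradient are in $L^2_{\loc}$, so $\Phi_\beta$ is continuous.

The map $\mathrm{Id}-\Phi_\beta$ is compact. Indeed $G,\tilde G:Y\to E$ are compact, the cut-off terms in \eqref{e1} and \eqref{e2} are uniformly Lipschitz with uniformly bounded supports, and the last term in \eqref{e3} is bounded in $C^2(B^*)$.

The map $\Phi_\infty$ is a product. By Lemmas \ref{lin} and \ref{spike} and the non-degeneracy of $\xi^*$, it has no zero on $\partial\mathcal C$ and has degree $\pm1$. Being a compact perturbation of the identity, it is bounded away from $0$ on $\partial\mathcal C$. Hence $\Phi_\beta$ has a zero in $\mathcal C$ for all large $\beta$.

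Let $u_\beta$ be the corresponding solution. By \eqref{gj}, the volume of $B_j$ tends to $\Lambda_1/Q(p(j))$. The volume of $\hat B_l$ is $t_l$, and it concentrates at $z_l$ by the Gaussian bound of Step 3. By \eqref{D0}, the volume of $D_0$ tends to $0$. Finally \eqref{sol} gives $\|u_\beta-\beta\vp\|_{L^1(D)}=O(\log\beta)$.

\step5 \emph{Simple configurations.} Now we fix $x_j:=p_j$, and let $\xi_j$ vary near $\xi_j^*:=\nabla\vp(p_j)$. The parameter $\xi$ is used to modify the curvature:
$$Q_\beta(x):=Q(x)\exp\Big(-n\beta\sum_j\chi_j(x)\,\xi_j\cdot(x-p_j)\Big).$$
Then $\|Q_\beta-Q\|_{C^{0,\alpha}}\le C\beta\delta^{1-\alpha}\to0$. Keep all the other definitions. Replace $Q$ by $Q_\beta$ in \eqref{e3}, and replace \eqref{e5} by
$$\xi_j-\beta^{-1}\lambda_j^{-1}b_j=0.$$
At a zero of the new system, $u=U_j+\beta\xi_j\cdot(x-p_j)$ on $B_j$. Hence $Q_\beta e^{nu}=f_j$ there, and \eqref{sol} holds with $Q_\beta$. The only change in Step 3 is that $\nabla H_j(x_j)=\beta\nabla\vp(p_j)+O(\log\beta)$. So the last component of $\Phi_\infty$ becomes $\xi-\xi^*$, and Step 4 applies as before. \hfill$\square$

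\section{The general case}\label{sec4}

We shall approximate the data of Theorem \ref{suf} by configurations. The first lemma explains why (C) gives no restriction when the Hessian is not negative definite.

\begin{lemma}\label{reg}
Let $N\ge1$. Every symmetric matrix which is not negative definite is a limit of $N$-regular matrices having a positive eigenvalue.
\end{lemma}

\begin{proof}
Let $t$ minimize $\frac12\sum t_j^2-2\sum_{j<j'}\log(t_{j'}-t_j)$ on $\{t_1<\dots<t_N\}$. This is Stieltjes' electrostatic problem for the zeros of the Hermite polynomials. Let $\mathsf B\ge0$ be the symmetric $N\times N$ matrix with
$$\mathsf Bv\cdot v=2\sum_{j<j'}\frac{(v_j-v_{j'})^2}{(t_j-t_{j'})^2}.$$
Let $A=\mathrm{diag}(a_1,\dots,a_n)$ in an orthonormal basis $(e_i)$, with $a_1>0$. Then $\xi_j=a_1^{-1/2}t_je_1$ is a critical point of $\mathcal E_{A,N}$. The Hessian there is block diagonal, with blocks $a_1(\mathrm{Id}+\mathsf B)$ and $a_i\mathrm{Id}-a_1\mathsf B$ for $i\ge2$. It is invertible if no quotient $a_i/a_1$, $i\ge2$, is an eigenvalue of $\mathsf B$. Such matrices approximate every matrix with a non-negative eigenvalue.
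\end{proof}

From now on $\vp$ and $D$ are as in Theorem \ref{suf}, and $Z:=S_\vp\cap\overline D$. The set $Z$ has measure zero, because $\vp$ is analytic. Let $\mathcal P$ be the space of functions polyharmonic near $\overline D$.

\begin{lemma}\label{dense}
Assume (a) or (b). Let $F\subset D$ be finite. For $x\in F$ let $e_x\in\R^n$ satisfy $\nabla^2\vp(x)e_x\cdot e_x\ge0$. Then for every $g\in C^0(Z)$ there is $\psi\in\mathcal P$ with
$$|\psi-g|<1\ \text{ on }Z,\qquad\nabla\psi(x)=0,\quad\nabla^2\psi(x)e_x\cdot e_x=0\quad\text{for }x\in F.$$
\end{lemma}

\begin{proof}
\emph{Case (a).} A component of $\R^n\setminus Z$ contained in $\overline D$ would be a component of $\Omega\setminus S_\vp$. So Lemma \ref{harm} applies with $K=\overline D$.

\emph{Case (b).} By Liouville's theorem $\vp$ is a polynomial of degree $2d\le2m-2$. We may assume $d\ge1$, since otherwise (a) holds. We use a Fischer decomposition due to Render \cite{Ren}, and recall its proof.

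The map $q\mapsto\Delta^d(\vp q)$ does not increase the degree of a polynomial. Suppose that $q\ne0$ is in its kernel, and let $\vp^*,q^*$ be the leading homogeneous parts. Then $\Delta^d(\vp^*q^*)=0$. By Almansi's expansion, $\vp^*q^*$ restricts on $S^{n-1}$ to a sum of spherical harmonics of degree larger than $\deg q$. Thus $\int_{S^{n-1}}\vp^*(q^*)^2=0$, which is impossible because $\vp^*\le0$. So the map is injective, and hence bijective.

Choose a polynomial $f$ with $|f-g|<\frac12$ on $Z$, and $\nabla f=0$, $\nabla^2f=0$ on $F$. Choose $q$ such that $\psi':=f-\vp q$ satisfies $\Delta^d\psi'=0$. Then $\psi'=f$ on $Z$. At $x\in F\cap Z$ the function $\vp$ has a maximum, so $\nabla\vp(x)=0$ and $\nabla^2\vp(x)e_x\cdot e_x=0$. Hence $\psi'$ satisfies the required conditions at these points.

It remains to correct $\psi'$ on $F\setminus Z$. Let $P$ be the product of the distinct irreducible real factors of $\vp$ whose zero set has dimension $n-1$. Each of them has a zero at which its gradient and the other irreducible factors do not vanish \cite[Thm.~4.5.1]{BCR}. Since $\vp\le0$, each has even multiplicity, so $\deg P\le m-1$. Moreover $\{\vp=0\}=\{P=0\}\cup Z'$ in $\R^n$, where $Z'$ is algebraic of dimension at most $n-2$. In particular $\R^n\setminus(Z'\cap\overline D)$ is connected.

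If $h$ is harmonic, then $\Delta(Ph)=h\Delta P+2\nabla P\cdot\nabla h$. By induction on $\deg P$ we get $\Delta^m(Ph)=0$. By Lemma \ref{harm} we can choose $h$ arbitrarily small on $Z'\cap\overline D$, vanishing on $F$, with zero gradient and Hessian on $F\cap Z$, and with any gradient and traceless Hessian on $F\setminus Z$. Since $P\ne0$ on $F\setminus Z$, a suitable choice makes $\psi:=\psi'+Ph$ as required.
\end{proof}

\noindent\emph{Proof of Theorem \ref{suf}.}

\step1 We prove the two assertions in (a). Let $m=2$, and let $O\subset\overline D$ be a component of $\Omega\setminus S_\vp$. The mean of $\vp$ on any ball is negative, so Pizzetti's formula \eqref{piz} gives $\Delta\vp<0$ on $S_\vp\supset\partial O$. Since $\Delta\vp$ is harmonic, $\Delta\vp<0$ in $O$. Then $\vp\ge0$ in $O$, a contradiction.

For any $m$, the components of the semianalytic set $\{\vp<0\}$ form a locally finite family \cite[Cor.~2.7]{BiM}. Each of them is open, so none is contained in a sufficiently small closed ball around a given point.

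\step2 We discretize $\mu$. The zeros of $\vp$ with negative definite Hessian are isolated in $S_\vp$. Keep the masses of $\mu|_D$ at finitely many of them and discard the others. Approximate the rest of $\mu|_{S_\vp\cap D}$ by finitely many atoms at the remaining zeros in $D$. This preserves (C) when it holds.

After decreasing the masses slightly, we can write the mass at each atom $y\in S_\vp$ as $t$ or as $t+N\Lambda_1/Q_0(y)$. Here $t>0$ and $Q_0(y)t<\Lambda_1$, and in the second form $N\ge1$ and $Q_0(y)>0$. Thus $\mu|_D$ is a weak limit on $\overline D$ of measures
\begin{equation}\label{disc}
\sum_{l=1}^Lt_l\delta_{y_l}+\sum_{p\in\Pi}\frac{N_p\Lambda_1}{Q_0(p)}\delta_p,
\end{equation}
where the $y_l\in S_\vp\cap D$ are distinct, $Q_0(y_l)t_l<\Lambda_1$, and $\Pi\subset D\cap\{Q_0>0\}$ is finite. Under (c) we have $L=0$.

For part (ii), set $F:=\Pi$. By (B), $F$ consists of critical points of $\vp$. If $\nabla^2\vp(p)$ is negative definite, then $\vp(p)<0$ and $N_p=1$ by (C), and we put $e_p:=0$. For the other $p\in F$ choose a unit vector $e_p$ with $\nabla^2\vp(p)e_p\cdot e_p\ge0$.

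For part (i), replace each $p\in\Pi$ by $N_p$ distinct nearby points of $D\setminus S_\vp$. So we may assume that $N_p=1$ and $\vp(p)<0$ on $\Pi$. Set $F:=\emptyset$.

\step3 We claim that there are configurations for $Q_0$ whose function is arbitrarily close to $\vp$ in $C^0(\overline D)$ and whose measure is arbitrarily close to \eqref{disc}. They are balanced in part (ii) and simple in part (i).

Note first that elements of $\mathcal P$ can have arbitrary gradients and Hessians on $F$. Indeed, for harmonic $h,h'$ we have $h+x_1h'\in\mathcal P$ and $\Delta(h+x_1h')=2\partial_1h'$, so it suffices to apply Lemma \ref{harm} twice. By linearity, small data are attained by small functions.

If $L=0$, Lemma \ref{reg} therefore gives a small $\theta\in\mathcal P$ such that $\nabla\theta(p)=0$ and $\nabla^2(\vp+\theta)(p)$ is $N_p$-regular for $p\in F$. Subtracting a small constant from $\vp+\theta$ makes it negative on $\overline D$, and the claim follows.

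Let $L\ge1$. By Lemma \ref{harm} choose $\psi_l\in\mathcal P$ with $\psi_l(y_{l'})=\delta_{ll'}$, and with $\nabla\psi_l=0$, $\nabla^2\psi_l=0$ on $F$. Put $C_0:=\max_{\overline D}\sum_l|\psi_l|$. Take $r$ so small that the balls $K_l:=\overline B_r(y_l)\subset D$ are disjoint, and
$$Q_0t_l<\Lambda_1,\qquad\sum_{l'}|\psi_{l'}-\delta_{ll'}|\le\frac14\qquad\text{on }K_l.$$
Let $K_0:=\overline D\setminus\bigcup_lB_r(y_l)$. Choose $g\in C^0(Z)$ with $g\le0$, $g(y_l)=0$, and $g=-2-4C_0$ on $Z\cap K_0$. Let $\psi$ be given by Lemma \ref{dense}. For compact $K\subset\overline D$ we have
$$\lim_{\ve\to0^+}\ve^{-1}\max_K(\vp+\ve\psi)=\max_{K\cap Z}\psi,$$
with the value $-\infty$ if $K\cap Z=\emptyset$. Hence for small $\ve>0$ the function $\vp_0:=\vp+\ve\psi$ satisfies
\begin{equation}\label{max}
\Big|\max_{K_l}\vp_0\Big|<2\ve\quad(l\ge1),\qquad\max_{K_0}\vp_0<-4C_0\ve.
\end{equation}

The points $p\in F$ are critical for $\vp_0$. For small $\ve$, $\nabla^2\vp_0(p)$ is negative definite exactly when $e_p=0$. By Lemma \ref{reg} we can add to $\vp_0$ an element of $\mathcal P$, so small that \eqref{max} persists, with the following effect. Every $p\in F$ remains critical, $\nabla^2\vp_0(p)$ becomes $N_p$-regular, and it has a positive eigenvalue if $e_p\ne0$.

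Next we make the maxima equal. For $s\in[-4,4]^L$ let $\vp_s:=\vp_0+\ve\sum_ls_l\psi_l$. By \eqref{max},
$$\vp_s<0\ \text{ on }K_0,\qquad\Big|\max_{K_l}\vp_s-\ve s_l\Big|<3\ve\quad(l\ge1).$$
The Poincar\'e--Miranda theorem gives $s$ such that $\max_{K_l}\vp_s=0$ for all $l\ge1$. Let $z_l$ be a maximum point in $K_l$; it lies in the interior. On $F$, the gradient and Hessian of $\vp_s$ are those of $\vp_0$. Moreover $\vp_s<0$ on $\Pi$. If $\vp(p)<0$ this holds for small $\ve$. If $\vp(p)=0$, then $\nabla^2\vp_s(p)$ has a positive eigenvalue, so $p$ is not a maximum point.

Finally we make the maxima strict. A function harmonic near a compact set with connected complement is a uniform limit on that set of harmonic polynomials (Walsh's theorem, see \cite{Gar}). Apply this to the function equal to $|x|^2-|x-z_l|^2$ on a ball slightly larger than $K_l$, for each $l$. Correct the values and gradients at the $z_l$ by Lemma \ref{harm}, and subtract $|x|^2$. We obtain $\theta\in\mathcal P$ with
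$$\theta(z_l)=0,\qquad\nabla\theta(z_l)=0,\qquad\nabla^2\theta\le-\mathrm{Id}\ \text{ on }K_l.$$
For small $\ve'>0$, the function $\vp_s+\ve'\theta$ is negative on $\overline D\setminus\{z_1,\dots,z_L\}$, and it vanishes at each $z_l$ with negative definite Hessian. By the implicit function theorem it has a critical point near each $p\in F$, with $N_p$-regular Hessian. We replace $p$ by this point. As $r,\ve,\ve'$ can be taken arbitrarily small, the claim is proved.

\step4 By Steps 2 and 3 there is a sequence of configurations for $Q_0$, indexed by $\nu$, whose functions converge to $\vp$ in $C^0(\overline D)$ and whose measures converge weakly to $\mu|_D$ on $\overline D$. Let $Q_k\to Q_0$ be Lipschitz functions. In part (ii) they are the given ones. In part (i) we choose them, with $Q_k=Q_0$ if $Q_0$ is locally Lipschitz.

A configuration for $Q_0$ is also one for $Q_k$ when $k$ is large, and the corresponding measures converge. So we can let $\nu(k)\to\infty$ so slowly that the $\nu(k)$-th configuration is one for $Q_k$, and the measures still converge to $\mu|_D$. For each $k$ apply Proposition \ref{glue} with $Q=Q_k$ and with $\beta=\beta_k\ge k$ sufficiently large. Weak convergence of measures of bounded mass on $\overline D$ is metrizable, so the resulting solutions have limit $(\vp,\mu)$ in $D$. In part (ii) their curvature is $Q_k$. In part (i) we can make it differ from $Q_k$ by at most $1/k$ in $C^{0,1-1/k}(\overline D)$. \hfill$\square$

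\appendix
\section{A few useful results}

The following classification is due to Lin \cite{Lin} for $m=2$. For general $m$ see \cite[Thm.~2]{Mar1}.

\begin{trm}\label{class}
Let $(-\Delta)^mu=(n-1)!e^{nu}$ in $\R^n$, with $e^{nu}\in L^1(\R^n)$ and $u=o(|x|^2)$ at infinity. Then $u(x)=\eta_0(\lambda(x-x_0))+\log\lambda$ for some $\lambda>0$ and $x_0\in\R^n$.
\end{trm}

We also use three classical facts about polyharmonic functions $h$, for which see \cite{Mar1}. All derivatives of $h$ are controlled in the interior by its $L^1$ norm. If $h$ is entire and bounded above, it is a polynomial of degree at most $2m-2$. Finally, Pizzetti's formula holds, with $c_0=1$ and $c_i>0$:
\begin{equation}\label{piz}
\frac1{|B_r|}\int_{B_r(x)}h\,dy=\sum_{i=0}^{m-1}c_ir^{2i}\Delta^ih(x).
\end{equation}

\begin{lemma}[cf.~\cite{ARS,Mar2,Hyd}]\label{poly}
Let $h_k$ be polyharmonic in a domain $\Omega'$. Assume that $h_k^+$ is bounded in $L^1(\Omega')$, and that $h_k$ is bounded in $L^1$ on some ball. Then $h_k$ is bounded in $C^\ell_{\loc}(\Omega')$ for every $\ell$.
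\end{lemma}

\begin{proof}
Let $O\ne\emptyset$ be the open set of points near which $h_k$ is bounded in $L^1$. Let $x\in O$ and $B_r(x)\subset\subset\Omega'$. By interior estimates and \eqref{piz}, $\int_{B_r(x)}h_k$ is bounded. Since $|h_k|=2h_k^+-h_k$, we get $B_r(x)\subset O$. So $O$ is closed in $\Omega'$, and $O=\Omega'$.
\end{proof}

The last lemma is proved by the usual duality argument of harmonic approximation.

\begin{lemma}\label{harm}
Let $Z\subset K\subset\R^n$ be compact sets. Assume that $Z$ has measure zero (it may be empty), and that every component of $\R^n\setminus Z$ meets $\R^n\setminus K$. Let $F\subset K$ be finite, $g\in C^0(Z\cup F)$ and $\ve>0$. For $x\in F$ let $b_x\in\R^n$, and let $A_x$ be a traceless symmetric matrix. Then there is $h$, harmonic near $K$, such that $|h-g|<\ve$ on $Z$ and
$$h(x)=g(x),\quad\nabla h(x)=b_x,\quad\nabla^2h(x)=A_x\qquad\text{for }x\in F.$$
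\end{lemma}

\begin{proof}
We may assume $F\subset Z$. Let $\mathcal S$ be the space of traceless symmetric matrices. It suffices to show that the map $h\mapsto\big(h|_Z,(\nabla h(x),\nabla^2h(x))_{x\in F}\big)$ has dense range in $C^0(Z)\times(\R^n\times\mathcal S)^F$. Indeed, a dense linear subspace meets every closed affine subspace of finite codimension in a dense subset of the latter.

Suppose that a signed measure $\sigma$ on $Z$ and pairs $(b'_x,A'_x)\in\R^n\times\mathcal S$ annihilate the range. Let $\Gamma_y(z):=|z-y|^{2-n}$. The function
$$y\mapsto\int\Gamma_y\,d\sigma+\sum_{x\in F}\big(b'_x\cdot\nabla\Gamma_y(x)+A'_x:\nabla^2\Gamma_y(x)\big)$$
is harmonic outside $Z$ and vanishes outside $K$. So it vanishes outside $Z$, hence almost everywhere. The first term belongs to $L^{n/(n-1)}_{\loc}$. The two terms attached to $x$ are homogeneous in $y-x$, of degrees $1-n$ and $-n$. Their sum belongs to $L^{n/(n-1)}$ near $x$ only if both vanish. This means $b'_x=0$ and, since $A'_x$ is traceless, $A'_x=0$. Then the Newtonian potential of $\sigma$ vanishes almost everywhere, and $\sigma=0$.
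\end{proof}

\end{document}
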